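\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\hX}{\widehat X}
\newcommand{\wt}{\widetilde}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\qd}{^{\{1\}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ran}{Ran}
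\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\res}{res}

\begin{document}

\title[Spectral data in the Sobolev scale]
{Spectral data of vector-valued Sturm-Liouville operators:
general boundary conditions and the whole Sobolev scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the spectral data (poles and residues of the Weyl-Titchmarsh
function) of self-adjoint $N\times N$ Sturm-Liouville operators on $[0,1]$ with
arbitrary separated boundary conditions. The potential may belong to any space
$W^s_p$, $s\ge0$, $1\le p\le\infty$, or to any Sobolev space of distributions
contained in $W_2^{-1}$. Nothing is assumed about the mean potential or the
multiplicities. The class of the potential is determined by two matrices attached
to each cluster of eigenvalues: the sum of the normalized residues and their first
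moment.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{characterization} problem asks for a description of all spectral data
generated by a given class of potentials. For \emph{scalar} Sturm-Liouville
operators on a finite interval the answer is known in the classical function
spaces. The reconstruction methods go back to Gel'fand and Levitan \cite{GL} and to
Krein \cite{Kr}. The classes $W_2^m$ were treated by Marchenko and Ostrovskii
\cite{MO} (see also \cite{PT}), and the scale $W_2^s$, $s\ge-1$, by Hryniv and
Mykytyuk \cite{HM1} (for $s\le0$) and by Savchuk and Shkalikov \cite{SS}. A proof
covering all $L^p$, $1\le p<\infty$, is given in \cite{Ch}.

Much less is known for \emph{matrix} potentials. Chelkak and Korotyaev \cite{CK}
solved the problem for the Dirichlet boundary conditions and $V\in L^2$, provided
that the eigenvalues of $\int_0^1V$ are distinct. Mykytyuk and Trush \cite{MT}
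treated $W_2^{-1}$ for particular boundary conditions. Bondarenko handled $L^2$
with an arbitrary mean, for Robin conditions \cite{B19} and for the Dirichlet
condition at one end and a general one at the other \cite{B20}. She also settled
$W_2^{-1}$ for all separated conditions \cite{B21b}. As far as we know, $L^2$ and
$W_2^{-1}$ are the only classes for which a characterization is available when
$N\ge2$. Chelkak and Matveenko \cite{CM} announced a series of papers aimed at
$L^p$, $1\le p<\infty$, with general separated conditions. They named $W_p^m$ as a
further case, in which a deeper hierarchy of eigenvalue series has to be analysed.
Their first paper proves uniqueness; we have not found the other parts in the
literature.

In this paper we solve the problem for all these classes by one argument.

\smallskip

Let $T_\pm$ be orthogonal projectors in $\C^N$ and $T_\pm^\perp=I-T_\pm$. Let
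$\sigma=\sigma^*\in L^2([0,1];\C^{N\times N})$ and
$b=b^*=T_+^\perp bT_+^\perp$. Put $\psi^{[1]}=\psi'-\sigma\psi$ and consider the
operator
\begin{equation}\label{L}
\begin{gathered}
L\psi=-(\psi^{[1]})'-\sigma\psi',\\
T_-\psi(0)=0,\quad T_-^\perp\psi^{[1]}(0)=0,\qquad
T_+\psi(1)=0,\quad T_+^\perp\psi^{[1]}(1)+b\psi(1)=0 .
\end{gathered}
\end{equation}
This is the usual realization of $-\psi''+V\psi$ with $V=\sigma'$, and it covers
all separated self-adjoint boundary conditions (see \cite{Ku}, \cite{B21a}). The
operator $L$ is generated by the form
\begin{equation}\label{form}
\int_0^1\big(|\psi'|^2-2\operatorname{Re}\,(\psi')^*\sigma\psi\big)dx
+\psi(1)^*b\psi(1).
\end{equation}
It is self-adjoint, bounded below, and has compact resolvent. Let $\vp(x,\la)$ be
the matrix solution of $-(\vp^{[1]})'-\sigma\vp'=\la\vp$ with $\vp(0)=T_-^\perp$,
$\vp^{[1]}(0)=T_-$. For $\sigma=0$ it equals
\[
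\vp_0(x,\la)=\cos\sqrt\la x\cdot T_-^\perp+\frac{\sin\sqrt\la x}{\sqrt\la}\,T_- .
\]
Let $\la_1<\la_2<\dots$ be the eigenvalues of $L$ and $k_\al$ their
multiplicities. Choose an $N\times k_\al$ matrix $h_\al$ such that the columns of
$\vp(\cdot,\la_\al)h_\al$ form an orthonormal basis of the eigenspace, and put
$B_\al=h_\al h_\al^*$. Then $-B_\al$ is the residue of the Weyl-Titchmarsh
function; in the notation of \cite{CK}, $B_\al=p_\al^*g_\al^{-1}p_\al$. The
sequence $(\la_\al,B_\al)_{\al\ge1}$ is the \emph{spectral data} of $L$. The change
$(\sigma,b)\mapsto(\sigma+C,\,b+T_+^\perp CT_+^\perp)$ with a constant
$C=C^*=T_-CT_-$ affects neither $L$ nor $\vp$. We may therefore normalize $\sigma$
by $\int_0^1T_-\sigma T_-\,dx=0$.

The unperturbed case $\sigma=0$, $b=0$ is governed by the unitary matrix
\[
\cU=J_+J_-,\qquad J_\pm=T_\pm^\perp-T_\pm .
\]
Let $\Lambda$ be the set of $\om\in\R$ such that $e^{2i\om}$ is an eigenvalue of
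$\cU$, let $\Pi_\om$ be the corresponding spectral projector, and put
$\Theta=\Lambda\cap[0,\pi)$. Since $J_-\cU J_-=\cU^{-1}$, we have
$\Lambda=-\Lambda$ and $\Pi_{-\om}=J_-\Pi_\om J_-$. The unperturbed eigenvalues
are $\om_1^2\le\om_2^2\le\dots$, where the list $(\om_j)$ contains each positive
$\om\in\Lambda$ exactly $\rank\Pi_\om$ times and contains zero
$\dim(\Ker T_-\cap\Ker T_+)$ times. Fix $r>0$ such that distinct points of
$\Lambda\cup\pi\Z$ are more than $4r$ apart.

By \emph{data} we mean any sequence $(\la_\al,B_\al)_{\al\ge1}$ of real numbers
$\la_1<\la_2<\dots$ and nonzero matrices $B_\al\ge0$; we write
$k_\al=\rank B_\al$. For $\la_\al>0$ and $z=\pm\sqrt{\la_\al}$ put
\[
\beta(z)=\tfrac12D(z)^{-1}B_\al\,[D(z)^{-1}]^*,\qquad D(z)=T_-^\perp+izT_- .
\]
Thus $\beta(-z)=J_-\beta(z)J_-$. To each $\om\in\Lambda$ we attach two
\emph{cluster moments}
\[
G_\om=\sum_{|z-\om|<r}\beta(z),\qquad H_\om=\sum_{|z-\om|<r}(z-\om)\beta(z).
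\]

Throughout the paper $X$ denotes the Sobolev-Slobodeckii space
\begin{equation}\label{X}
X=W_p^s(0,1),\qquad 1\le p\le\infty,\quad s\ge\max\{0,\tfrac1p-\tfrac12\}.
\end{equation}
These are exactly the spaces $W_p^s$ contained in $L^2$. For $p=\infty$ and
noninteger $s$ they are the H\"older spaces. Spaces of matrices are understood
entrywise. Let $\hX$ be the space of sequences of Fourier coefficients
$(\int_0^1f(t)e^{-2\pi int}dt)_{n\in\Z}$ of functions $f\in X$, with the norm
$\|f\|_X$. No periodicity is required of $f$. All finite sequences lie in $\hX$,
so membership in $\hX$ depends only on the terms with large $|n|$.

\begin{theorem}[\bf Characterization of spectral data]\label{Main}
For all $T_\pm$ and every space \eqref{X}, the mapping
$(\sigma,b)\mapsto(\la_\al,B_\al)_{\al\ge1}$ is a bijection between the set of
pairs
\[
\sigma=\sigma^*\in X,\quad \textstyle\int_0^1T_-\sigma T_-\,dx=0,\qquad
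b=b^*=T_+^\perp bT_+^\perp,
\]
and the set of data satisfying the following conditions.

\smallskip\noindent{\rm(A)} If $\la^{(1)}\le\la^{(2)}\le\dots$ lists each
$\la_\al$ exactly $k_\al$ times, then $\sqrt{\la^{(j)}}-\om_j\to0$.

\smallskip\noindent{\rm(B)} For each $\theta\in\Theta$,
\[
(G_{\pi n+\theta}-\Pi_\theta)_{n\in\Z}\in\hX\qquad\text{and}\qquad
(H_{\pi n+\theta})_{n\in\Z}\in\hX .
\]

\noindent{\rm(C)} The functions $\vp_0(\cdot,\la_\al)h$, where $h\in\Ran B_\al$
and $\al\ge1$, are complete in $L^2([0,1];\C^N)$.
\end{theorem}

Condition (C) is the completeness condition of \cite{CK}, in the form used in
\cite{B21b}. Neither (A) nor (C) depends on $X$. The case $X=L^2$ is the theorem
of \cite{B21b}, which we reprove along the way.

For summable potentials it is customary, as in \cite{CM}, to write the boundary
conditions as
\begin{equation}\label{BCreg}
T_-\psi(0)=0,\quad T_-^\perp\psi'(0)=a\psi(0),\qquad
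T_+\psi(1)=0,\quad T_+^\perp\psi'(1)=-b\psi(1),
\end{equation}
where $a=a^*=T_-^\perp aT_-^\perp$. The matrices $B_\al$ are then defined through
the solution with $\vp(0)=T_-^\perp$, $\vp'(0)=T_-+a$. The case $s=0$, $p<\infty$
of the next statement solves the problem set in \cite{CM}.

\begin{corollary}[\bf Regular potentials]\label{Reg}
Let $s\ge0$ and $1\le p\le\infty$. For the operators $-\psi''+V\psi$ with
$V=V^*\in W_p^s$ and the conditions \eqref{BCreg}, the mapping
$(V,a,b)\mapsto(\la_\al,B_\al)_{\al\ge1}$ is a bijection onto the set of data
satisfying {\rm(A)}, {\rm(B)} with $X=W_p^{s+1}$, {\rm(C)} and

\smallskip\noindent{\rm(D)}
$\sum_{\theta\in\Theta}G_{\pi n+\theta}=I+o(1/n)$ as $n\to\infty$.

\smallskip\noindent If $T_-=0$ or $T_-=I$, then {\rm(D)} follows from the other
conditions.
\end{corollary}

In the Dirichlet case $T_\pm=I$ we have $\Lambda=\pi\Z$ and $\Pi_\om=I$. Put
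\[
\cB_n=\frac1{2\pi^2n^2}\sum B_\al,\qquad
\cC_n=\frac1{2\pi^2n^2}\sum(\la_\al-\pi^2n^2)B_\al,
\]
where the sums are taken over $|\sqrt{\la_\al}-\pi n|<r$.

\begin{corollary}[\bf Dirichlet conditions]\label{Dir}
Let $s\ge0$ and $1\le p\le\infty$. The mapping
$V\mapsto(\la_\al,B_\al)_{\al\ge1}$ is a bijection between $\{V=V^*\in W_p^s\}$
and the set of data that satisfy {\rm(A)}, {\rm(C)} and, for some
$U=U^*\in W_p^s$ and all large $n$,
\begin{equation}\label{U}
\cB_n=I-\frac1{\pi n}\int_0^1U(t)\sin2\pi nt\,dt,\qquad
\cC_n=\int_0^1U(t)(1-\cos2\pi nt)\,dt .
\end{equation}
Moreover, $\int_0^1U=\int_0^1V$, and every $U=U^*\in W_p^s$ arises from some $V$.
\end{corollary}

\begin{remark}
For $V\in W_2^m$ with integer $m\ge0$, integration by parts turns \eqref{U} into
\[
\cB_n=I+\sum_{1\le j\le(m+1)/2}\frac{B^{(j)}}{n^{2j}}+\frac{\ell^2}{n^{m+1}},
\qquad
\cC_n=\sum_{0\le j\le m/2}\frac{C^{(j)}}{n^{2j}}+\frac{\ell^2}{n^m},
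\]
with arbitrary self-adjoint coefficients. If $m=0$ and $C^{(0)}=\int_0^1V$ has
simple spectrum, first order perturbation theory converts these two relations into
the asymptotics of \cite[Theorem~1.1]{CK}. The use of $\cC_n$ in place of
individual eigenvalues and projectors is what makes it unnecessary to follow the
splitting of the clusters.
\end{remark}

The theorem has three parts: the direct problem (Sect.~\ref{SDirect}), uniqueness
(Sect.~\ref{SUniq}) and surjection (Sect.~\ref{SStrategy}--\ref{SEnd}). The
corollaries are proved in Sect.~\ref{SCor}. The framework is the reduction to a
Dirac system and Krein's accelerant method \cite{Kr}, as applied to matrix problems
in \cite{MT}. Puyda \cite{Pu} used this method for Dirac operators with $L^p$
potentials; his description is phrased in terms of the accelerant. Sums of residues
over clusters appear in \cite{CK} and \cite{MT}. Convolution algebras were applied
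to the zeros of scalar characteristic functions in \cite{HM2}, and interpolation to
the scalar Sobolev scale in \cite{HM1}, \cite{SS}.

Two observations let us treat all spaces and all multiplicities together. First, the
total rank of a cluster equals $\rank\Pi_\om$, so all its moments are rational
functions of $G_\om$ and $H_\om$ (Lemma~\ref{Cluster}). Second, the kernel of the
transformation operator is the image of the Dirac potential under a \emph{linear}
operator. This operator depends on the potential, but it and its inverse preserve
one more derivative than the potential has (Lemma~\ref{Auto}). Linear interpolation
then transfers smoothness in both directions.

\begin{remark}
Theorem~\ref{Main} also holds for $X=BV$, that is, for matrix measures $V$. The
space $BV=(L^1,W_1^1)_{1,\infty}$ is an interpolation space and
$W_1^1\subset BV\subset L^2$, so the proof for $p=1$, $s<1$ applies unchanged.
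\end{remark}

\begin{remark}
We do not discuss the analyticity or the stability of the bijections above. For
stability with $L^2$ potentials see \cite{B25}.
\end{remark}

\section{Direct problem}\label{SDirect}

From now on $T=T_-$, $J=J_-$ and $m=\lfloor s\rfloor$. We call a pair of spaces
$(X_0,X_1)$ a \emph{step} if it is either $(L^1,L^p)$, or $(W_p^j,W_p^t)$ with an
integer $j\ge0$ and $j\le t\le j+1$. The space $X$ is reached from $L^1$ by the
steps
\begin{equation}\label{steps}
L^1,\ L^p,\ W_p^1,\ \dots,\ W_p^m,\ X.
\end{equation}
Recall that $W_p^t=(W_p^j,W_p^{j+1})_{t-j,p}$ for $j<t<j+1$; see
\cite[Ch.~5]{BS}. Hence a linear operator bounded in $W_p^j$ and $W_p^{j+1}$ is
bounded in $W_p^t$. In particular, reflection and multiplication by smooth
functions are bounded in $X$. The facts about $\hX$ that we need are proved in
Appendix~\ref{App}, which is independent of the rest of the paper.

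\subsection{Reduction to a Dirac system}
The substitution $(\sigma,b)\mapsto(\sigma+cxI,\,b+cT_+^\perp)$ adds $c$ to all
$\la_\al$ and preserves all $B_\al$. We call it a \emph{shift}.

\begin{lemma}\label{Miura}
Let $\sigma=\sigma^*\in L^2$. For all large $c$ (for all $c>0$ if $\sigma=0$)
there is $Q=Q^*\in L^2$ such that
\[
\sigma(x)+cxI=Q(x)+\tau(x),\qquad \tau(x)=\int_0^xQ^2dt .
\]
Whenever this identity holds with $Q\in L^2$, one has $\sigma\in X$ iff $Q\in X$.
\end{lemma}

\begin{proof}
Take $c$ such that the integral in \eqref{form} exceeds $-c\|\psi\|^2$ for all
nonzero $\psi\in W_2^1$. Let $\vartheta$ be the matrix solution with $\la=-c$,
$\vartheta(0)=I$, $\vartheta^{[1]}(0)=0$. It is invertible on $[0,1]$. Indeed, if
$\vartheta(x_0)h=0$ with $h\ne0$, then the function $\vartheta h$, extended by zero
beyond $x_0$, contradicts the choice of $c$. The matrix
$R=\vartheta^{[1]}\vartheta^{-1}$ is self-adjoint, since the Wronskian is constant.
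It satisfies $R'=c-(\sigma+R)^2$ and $R(0)=0$. So we can take $Q=\sigma+R$.

For the second claim suppose that $\sigma$ or $Q$ lies in $X$. It suffices to show
that $\tau\in X$. If $s<1/p$, then $\tau\in W_1^1\subset X$. If $s\ge1/p$, then
$X\subset L^{2p}$, so $Q\in L^{2p}$ and $\tau\in W_p^1$. Further, if
$\tau\in W_p^j$ with $1\le j<s$, then $Q\in W_p^j$ and hence $\tau\in W_p^{j+1}$.
\end{proof}

For $Q\in L^1$ consider the linear equations
\begin{equation}\label{w}
w(x,v)=f(v)\pm\int_v^xQ(y)\,w(y,y-v)J\,dy,\qquad 0<v<x\le1 .
\end{equation}
By Minkowski's inequality, the $L^p(0,x)$ norm of the integral, as a function of
$v$, is at most $\int_0^x|Q(y)|\,\|w(y,\cdot)\|_{L^p(0,y)}dy$. So for $f\in L^p$
iteration gives a unique solution with
$\sup_x\|w(x,\cdot)\|_{L^p(0,x)}<\infty$. In this norm it depends continuously on
$(Q,f)\in L^1\times L^p$. We put $\cS_\pm f=w(1,\cdot)$.

Now let $\sigma=Q+\tau$ with $Q=Q^*\in L^2$, and let $w$ solve \eqref{w} with the
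plus sign and $f=QJ$. Put
\[
P(x,z)=I+\int_0^xw(x,v)e^{-2izv}dv,\qquad
\Psi_+=e^{izx}P(x,z),\quad \Psi_-=e^{-izx}P(x,-z)J .
\]
By \eqref{w} and Fubini's theorem, $P'(x,z)=Q(x)e^{-2izx}P(x,-z)J$. Therefore
\[
\Psi_\pm'=\pm iz\Psi_\pm+Q\Psi_\mp,\qquad \Psi_+(0)=I,\quad\Psi_-(0)=J .
\]
In terms of $\psi\qd=\psi'-Q\psi=\psi^{[1]}+\tau\psi$, the Sturm-Liouville
equation reads $(\psi\qd)'+Q\psi\qd=-\la\psi$. Comparing the initial values, we
find that $\Phi(x,z)=\vp(x,z^2)D(z)$ satisfies
\begin{equation}\label{Phi}
\Phi=\tfrac12(\Psi_++\Psi_-),\qquad \Phi\qd=\tfrac{iz}2(\Psi_+-\Psi_-).
\end{equation}
In particular, $\Phi_0(x,z)=\vp_0(x,z^2)D(z)=\frac12(e^{izx}I+e^{-izx}J)$. The
substitutions $t=\pm(x-2v)$ in \eqref{Phi} give
\begin{equation}\label{K}
\vp(\cdot,\la)=(I+K)\vp_0(\cdot,\la),\qquad
K(x,t)=\tfrac12\big[w(x,\tfrac{x-t}2)+w(x,\tfrac{x+t}2)J\big],\quad 0<t<x .
\end{equation}
Here $K$ is a Hilbert-Schmidt Volterra operator in $L^2(0,1)$, so $I+K$ is
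invertible.

\begin{lemma}\label{Shift}
The set of data satisfying {\rm(A)--(C)} is invariant under
$\la_\al\mapsto\la_\al+c$, $c\in\R$. So is condition {\rm(D)} within this set.
\end{lemma}

\begin{proof}
For (A) this is clear. For (C) it is enough to take $c>0$ and apply \eqref{K} to
$\sigma=cxI$; this gives $\vp_0(\cdot,\la-c)=(I+K)\vp_0(\cdot,\la)$. In a remote
cluster the shift replaces $z$ and $\beta(z)$ by
\[
z'=z\sqrt{1+c/z^2}\qquad\text{and}\qquad
(T^\perp+\tfrac z{z'}T)\,\beta(z)\,(T^\perp+\tfrac z{z'}T).
\]
Both $z'-\om$ and $z/z'-1$ are analytic functions of $(z-\om,1/\om)$ that vanish at
the origin. So (B) is preserved by Lemma~\ref{Cluster}(iii). Finally,
$z/z'=1+O(\om^{-2})$, and so (D) is preserved.
\end{proof}

\subsection{Smoothness of the kernel}

\begin{lemma}\label{Auto}
If $(X_0,X_1)$ is a step and $Q\in X_0$, then $\cS_+$ and $\cS_-$ are
automorphisms of $X_1$.
\end{lemma}

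\begin{proof}
Let $Q\in L^1$. With $g=w(1,\cdot)$, equation \eqref{w} is equivalent to the pair
\[
w(x,v)=g(v)\mp\int_x^1Q(y)w(y,y-v)J\,dy,\qquad
f(v)=g(v)\mp\int_v^1Q(y)w(y,y-v)J\,dy .
\]
For $g\in L^p$ the first of these is uniquely solvable by the same iteration, and
the second gives $f\in L^p$. Thus $\cS_\pm$ are automorphisms of every $L^p$.

If $Q$ and $f$ are smooth, then so is $w$, and
$w(x,0)=f(0)\pm\int_0^xQfJ\,dy$. Differentiating \eqref{w} in $v$, we see that
$\partial_vw$ solves the equation with the opposite sign. More precisely,
\begin{equation}\label{SD}
(\cS_\pm f)'=\cS_\mp\cD_\pm f,\qquad
(\cD_\pm f)(v)=f'(v)\mp Q(v)f(0)J-Q(v)\int_0^vQf\,dy .
\end{equation}
By continuity, \eqref{SD} holds for all $Q\in L^1$ and $f\in W_1^1$. So $\cS_\pm$
map $W_1^1$ into itself.

They map it onto itself. Indeed, given $g\in W_1^1$, the Volterra equation
$\cD_\pm f=\cS_\mp^{-1}g'$ has a unique solution $f\in W_1^1$ for each value of
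$f(0)$. By \eqref{SD}, $\cS_\pm f-g$ is a constant matrix. It is an injective
affine function of $f(0)\in\C^{N\times N}$, so it vanishes for some $f(0)$.

Now let $Q\in W_p^j$, $0\le i\le j$ and $f\in W_1^1$. If $f\in W_p^i$, then
$\cD_\pm f-f'\in W_p^i$. By induction on $i$, it follows that $f\in W_p^{i+1}$ iff
$\cD_\pm f\in W_p^i$. A second induction, using \eqref{SD}, shows that $\cS_\pm$
are bijections of $W_p^i$ for all $i\le j+1$. They and their inverses are bounded
by the closed graph theorem. Interpolation completes the proof.
\end{proof}

\subsection{A formula for the residues}
Let $\sigma=Q+\tau$. Put $b'=b-T_+^\perp\tau(1)T_+^\perp$ and
\[
\Gamma_0\psi=T_+\psi(1)+T_+^\perp\psi\qd(1)+b'\psi(1),\qquad
\Gamma_1\psi=T_+^\perp\psi(1)-T_+\psi\qd(1).
\]
The boundary condition at $1$ is $\Gamma_0\psi=0$. Put
$\Omega(\la)=\Gamma_0\vp(\cdot,\la)$ and $\Delta(z)=T_++izT_+^\perp$. With
$\Psi_\pm$ evaluated at $x=1$, define
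\[
\cW(z)=\Psi_+-J_+\Psi_-+\frac{b'}{iz}(\Psi_++\Psi_-),\qquad
E(z)=\Psi_++\frac{b'}{2iz}(\Psi_++\Psi_-),
\]
and $\cN(z)=E(\bar z)^*\cW(z)$. By \eqref{Phi},
\begin{equation}\label{Omega}
\Omega(z^2)=\tfrac12\Delta(z)\cW(z)D(z)^{-1}.
\end{equation}

\begin{proposition}\label{Res}
{\rm(i)} The zeros of $\det\Omega$ are the $\la_\al$, and their orders are $k_\al$.

\noindent{\rm(ii)} Let $\la_\al>0$, $z_0=\pm\sqrt{\la_\al}$ and
$\det E(z_0)\ne0$. Then $\cN^{-1}$ has a simple pole at $z_0$, with residue
$\beta(z_0)/2i$.
\end{proposition}

\begin{proof}
Clearly, $\Ker\Omega(\la)\neq\{0\}$ iff $\la$ is an eigenvalue, and
$\Ker\Omega(\la_\al)=\Ran h_\al$. Let $\psi=\vp(\cdot,\la_\al)h_\al$ and
$l_\al=\Gamma_1\psi$. The Lagrange identity gives
\[
(\la_\al-\la)\int_0^1\psi^*\vp(x,\la)\,dx
=\big[\psi^*\vp\qd-(\psi\qd)^*\vp\big](1)=l_\al^*\,\Omega(\la).
\]
Hence $l_\al^*\Omega(\la_\al)=0$ and $l_\al^*\dot\Omega(\la_\al)h_\al=-I$, where
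the dot denotes $d/d\la$. So the columns of $l_\al$ form a basis of
$\Ker\Omega(\la_\al)^*$, and $\dot\Omega(\la_\al)$ pairs the two kernels
nondegenerately. This proves (i). It also shows that $\Omega^{-1}$ has a simple
pole at $\la_\al$, with residue
\[
-h_\al l_\al^*=-B_\al\,[\Gamma_1\vp(\cdot,\la_\al)]^* .
\]
In view of \eqref{Omega}, this means that
\[
2z_0\res_{z=z_0}\cW^{-1}=-\beta(z_0)\,[\Gamma_1\Phi(\cdot,z_0)]^*\Delta(z_0).
\]
The columns of $y=\Phi(\cdot,z_0)\beta(z_0)$ satisfy the boundary conditions. So at
$x=1$ we have $T_+y=0$ and $T_+y\qd=y\qd+b'y$. By \eqref{Phi},
\[
\Delta(z_0)^*\Gamma_1y=-(iz_0y+y\qd+b'y)(1)=-iz_0E(z_0)\beta(z_0).
\]
Therefore $2i\res_{z=z_0}\cW^{-1}=\beta(z_0)E(z_0)^*$, which gives (ii).
\end{proof}

In the unperturbed case $\cW$ and $\cN$ are equal to
\[
\cW_0(z)=e^{iz}I-e^{-iz}\cU,\qquad \cN_0(z)=I-e^{-2iz}\cU .
\]
This yields the positive unperturbed eigenvalues listed in the Introduction, and
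also $\beta(\om)=\Pi_\om$ for $\om\in\Lambda\setminus\{0\}$. The multiplicity of
zero is seen from \eqref{form}.

\subsection{Proof of the direct part in Theorem \ref{Main}}
By Lemmas~\ref{Miura} and~\ref{Shift} we may assume that $\sigma=Q+\tau$ with
$Q\in X$. The eigenfunctions of $L$ are complete, so (C) follows from \eqref{K}.

Fix $\delta>0$ and let $|z|\to\infty$ with $\dist(z,\Lambda)\ge\delta$. Then
$\cW_0^{-1}=O(e^{-|\operatorname{Im}z|})$, while
$\cW-\cW_0=o(e^{|\operatorname{Im}z|})$ by the Riemann-Lebesgue lemma. By
\eqref{Omega}, the ratio of $\det\Omega(z^2)$ to its unperturbed counterpart tends
to $1$. Rouch\'e's theorem and Proposition~\ref{Res}(i) show that the two operators
have the same number of eigenvalues below $R^2$, for all large $R$ with
$\dist(R,\Lambda)\ge\delta$. As $\delta$ is arbitrary, (A) follows.

To prove (B), fix $\theta\in\Theta$ and write $\om=\pi n+\theta$, $z=\om+\zeta$.
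For large $|n|$ the matrix $E$ is invertible in the disc $|\zeta|\le r$. So
Proposition~\ref{Res}(ii) gives
\begin{equation}\label{contour}
G_\om=\frac1\pi\oint_{|\zeta|=r}\cN(\om+\zeta)^{-1}d\zeta,\qquad
H_\om=\frac1\pi\oint_{|\zeta|=r}\zeta\,\cN(\om+\zeta)^{-1}d\zeta .
\end{equation}
With $\cN_0$ in place of $\cN$, these integrals equal $\Pi_\theta$ and $0$.

By Lemma~\ref{Auto}, $g=w(1,\cdot)=\cS_+(QJ)\in X$. The difference $\cN-\cN_0$ is a
polynomial without constant term in $1/z$ and the entries of
\[
\int_0^1g(v)e^{\pm2izv}dv,\qquad\int_0^1g(v)^*e^{\pm2izv}dv .
\]
Its coefficients are polynomials in $e^{\pm2iz}=e^{\pm2i(\theta+\zeta)}$, and so do
not depend on $n$. For $|\zeta|=r$, each of the integrals, as a sequence in $n$, is
an element of $\hX$ that depends continuously on $\zeta$. The same is true of
$1/z=2i(1-e^{-2iz})^{-1}\int_0^1e^{-2izv}dv$.

Since $\hX$ is an algebra (Lemma~\ref{Alg}), $\rho_n(\zeta)=
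[\cN_0^{-1}(\cN_0-\cN)](\om+\zeta)$ defines a continuous $\hX$-valued function
$\rho$ on the circle. It tends to zero uniformly as $|n|\to\infty$. After replacing
finitely many terms by zero, we have $|\rho_n(\zeta)|\le\frac12$ for all $n$. By
Lemma~\ref{Alg}(iii) the series
\[
\cN^{-1}-\cN_0^{-1}=\sum_{l\ge1}\rho^l\cN_0^{-1}
\]
converges in $\hX$, uniformly in $\zeta$. Inserting it into \eqref{contour}, we
obtain (B). \qed

\section{Inverse problem}

\subsection{Uniqueness}\label{SUniq}
This part is known \cite{CM}, \cite{B21a}; we include a short proof. Let the
normalized pairs $(\sigma,b)$ and $(\wt\sigma,\wt b)$ have the same spectral data.
After a common shift, \eqref{K} holds for both. The factorization
$B_\al=h_\al h_\al^*$ is unique up to a unitary factor, so we may use the same
$h_\al$ for both operators. Then $(I+\wt K)(I+K)^{-1}$ maps one orthonormal basis
onto another. A unitary operator of the form ``identity plus Volterra'' is the
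identity. Hence $\vp=\wt\vp$.

Put $C=\sigma-\wt\sigma$. Then $C\vp=\wt\vp^{[1]}-\vp^{[1]}$ is absolutely
continuous and vanishes at $0$, and $(C\vp)'=C\vp'$. For nonreal $\la$ and $x>0$
the matrix $\vp(x,\la)$ is invertible, because a self-adjoint problem on $[0,x]$
has only real eigenvalues. So $C$ is constant and $CT^\perp=0$. The normalization
gives $C=0$. The two operators have the same eigenvalues and eigenfunctions, so
they coincide and $b=\wt b$. \qed

\subsection{Proof of the surjection part. General strategy}\label{SStrategy}
Let some data satisfy (A)--(C). By Lemma~\ref{Shift} we may assume that $\la_1>0$.

\smallskip\noindent{\bf Step 1.} We build from the data a function $A$, the
accelerant. Condition (B) gives $A\in X$ on $(0,1)$, and (C) gives the positivity of
the associated convolution operator.

\smallskip\noindent{\bf Step 2.} Solving Krein's equation, we obtain
$Q=Q^*\in L^2$. Lemma~\ref{Auto} then shows that $Q\in X$, and so
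$\sigma=Q+\tau\in X$.

\smallskip\noindent{\bf Step 3.} We prove that the columns of
$\vp(\cdot,\la_\al)h_\al$, where $B_\al=h_\al h_\al^*$, form an orthonormal basis.
This determines the boundary condition at $1$.

\subsection{The accelerant}
Define two matrix measures on $\R$:
\[
\nu=T\delta_0+\sum_{\al\ge1}\ \sum_{z=\pm\sqrt{\la_\al}}\beta(z)\delta_z,\qquad
\nu_0=\sum_{\om\in\Lambda}\Pi_\om\delta_\om .
\]
Both have the symmetry $\nu(\{-z\})=J\nu(\{z\})J$. For $R$ with
$\dist(R,\Lambda)\ge2r$ put
\[
A_R(v)=\int_{|z|<R}e^{2izv}\,d(\nu-\nu_0)(z),\qquad |v|\le1 .
\]

\begin{proposition}\label{Acc}
{\rm(i)} As $R\to\infty$, the functions $A_R$ converge in $L^2(-1,1)$ to a function
$A$ whose restriction to $(0,1)$ lies in $X$. Both $A_R$ and $A$ satisfy
\begin{equation}\label{sym}
A(-v)=A(v)^*=JA(v)J .
\end{equation}
{\rm(ii)} There is $\delta>0$ such that, for all row vectors $f\in L^2(0,1)$,
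\[
\|f\|^2+\int_0^1\!\!\int_0^1f(u)A(v-u)f(v)^*\,du\,dv\ \ge\ \delta\|f\|^2 .
\]
\end{proposition}

\begin{proof}
(i) Fix a large $R_0$. For $\theta\in\Theta$ and $l\ge0$, let $f_{\theta,l}$ be the
$1$-periodic function whose $n$-th Fourier coefficient is
\[
\sum_{|z-\om|<r}(z-\om)^l\beta(z)-\delta_{l0}\Pi_\om,\qquad\om=\pi n+\theta,
\]
if $|\om|>R_0$, and is zero otherwise. By (B) and Lemma~\ref{Cluster}(ii), the
restrictions of these functions to $(0,1)$ are bounded in $X$ uniformly in $l$.
Hence the series
\begin{equation}\label{Aseries}
A(v)=A_{R_0}(v)+\sum_{\theta\in\Theta}e^{2i\theta v}
\sum_{l\ge0}\frac{(2iv)^l}{l!}f_{\theta,l}(v)
\end{equation}
converges in $X$ on $(0,1)$, and likewise on $(-1,0)$. Expanding $e^{2i(z-\om)v}$
in powers of $z-\om$, we see that $A_R$ is given by the same formula with each
$f_{\theta,l}$ replaced by a partial sum of its Fourier series. So $A_R\to A$ in
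$L^2$. The relations \eqref{sym} follow from the symmetries of $\nu$ and $\nu_0$.

(ii) Put $\xi(z)=\int_0^1f(u)e^{iz(1-2u)}du$. These functions form the Paley-Wiener
space $PW_{[-1,1]}$. Parseval's identity for each $\theta$ gives
$\int\xi\,d\nu_0\,\xi^*=\|f\|^2$. Therefore
\begin{equation}\label{Pars}
\int\xi\,d\nu\,\xi^*=\|f\|^2+\int_0^1\!\!\int_0^1f(u)A(v-u)f(v)^*\,du\,dv .
\end{equation}
The form is thus nonnegative. The integral operator is compact, so it remains to
show that $\xi=0$ whenever $\xi(z)\nu(\{z\})=0$ for all $z$.

The functions $\xi_\pm(z)=\xi(z)\pm\xi(-z)J$ inherit this property. Since
$\xi_+(-z)=\xi_+(z)J$, we have $\xi_+(z)=\int_0^1g(t)\Phi_0(t,z)dt$ for some
$g\in L^2$. Then $\int_0^1g(t)\vp_0(t,\la_\al)B_\al\,dt=0$ for all $\al$, and
$\xi_+=0$ by (C). Next, $\xi_-(0)=2\xi(0)T=0$, because of the atom of $\nu$ at
zero. So $\xi_-(z)/z$ belongs to $PW_{[-1,1]}$ and has the same symmetry as
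$\xi_+$. It vanishes by the same argument.
\end{proof}

\subsection{Krein's equation and the smoothness of the potential}
By Proposition~\ref{Acc}(ii), for each $x\in(0,1]$ the equation
\begin{equation}\label{Krein}
w(x,v)+A(v)+\int_0^xw(x,u)A(v-u)\,du=0,\qquad 0<v<x,
\end{equation}
has a unique solution, and its norm in $L^2(0,x)$ is bounded uniformly in $x$.
Define $Q\in L^2$ by
\begin{equation}\label{Q}
Q(x)J=-A(x)-\int_0^xw(x,u)A(x-u)\,du .
\end{equation}

\begin{proposition}\label{KreinProp}
One has $Q=Q^*\in X$, and $w$ solves \eqref{w} with the plus sign and $f=QJ$.
\end{proposition}

\begin{proof}
Suppose first that $A$ is smooth on $[-1,1]$ and satisfies \eqref{sym} and
Proposition~\ref{Acc}(ii). Then $w$ is smooth and $Q(x)J=w(x,x)$. By \eqref{sym},
the function $\wt w(x,v)=Jw(x,x-v)J$ solves
\begin{equation}\label{Krein2}
\wt w(x,v)+A(v-x)+\int_0^x\wt w(x,u)A(v-u)\,du=0 .
\end{equation}
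Differentiating \eqref{Krein} in $x$ and using unique solvability, we get
\[
\partial_xw(x,v)=w(x,x)\wt w(x,v)=Q(x)w(x,x-v)J .
\]
Together with $w(v,v)=Q(v)J$, this is \eqref{w}.

Multiply \eqref{Krein} on the right by $\wt w(x,v)^*$, multiply the adjoint of
\eqref{Krein2} on the left by $w(x,v)$, and integrate both in $v$. Comparing the
results gives
\[
\int_0^xw(x,u)A(x-u)\,du=\int_0^xA(u)\wt w(x,u)^*\,du .
\]
Now \eqref{Krein} at $v=x$ and the adjoint of \eqref{Krein2} at $v=0$ show that
$w(x,x)=\wt w(x,0)^*=Jw(x,x)^*J$. This means that $Q=Q^*$.

In general we apply the above to $A_R$, which satisfies
Proposition~\ref{Acc}(ii) with $\delta/2$ for large $R$. The solutions
$w_R(x,\cdot)$ converge to $w(x,\cdot)$ in $L^2(0,x)$, uniformly in $x$. By
\eqref{Q}, $Q_R\to Q$ in $L^2$. Hence \eqref{w} and $Q=Q^*$ pass to the limit.

It remains to prove that $Q\in X$. For $g=w(1,\cdot)=\cS_+(QJ)$, equation
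\eqref{Krein} reads
\[
g(v)=-A(v)-\int_0^vg(u)A(v-u)\,du-\int_v^1g(u)A(u-v)^*\,du .
\]
Let $(X_0,X_1)$ be one of the steps \eqref{steps}, and suppose that $g,Q\in X_0$.
Since $A\in X\subset X_1$ on $(0,1)$, Lemma~\ref{Alg}(i) gives $g\in X_1$. Then
Lemma~\ref{Auto} gives $QJ=\cS_+^{-1}g\in X_1$. Starting from $L^1$, we arrive at
$Q\in X$.
\end{proof}

\subsection{Completion of the proof}\label{SEnd}
Put $\sigma=Q+\int_0^xQ^2$. By Lemma~\ref{Miura}, $\sigma\in X$. By
Proposition~\ref{KreinProp}, the solution $\vp$ for this $\sigma$ is given by
\eqref{K} with the kernel $w$ from \eqref{Krein}.

Write $B_\al=h_\al h_\al^*$, where $h_\al$ has $k_\al$ columns. Let
$\cE:\ell^2\to L^2([0,1];\C^N)$ map the standard basis to the columns of the
matrices $\vp_0(\cdot,\la_\al)h_\al$.

\begin{lemma}\label{Riesz}
The operator $\cE$ is bounded and invertible, and $(I+K)\cE$ is unitary.
\end{lemma}

\begin{proof}
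The functions belonging to a remote cluster $\om>0$ are
$\sqrt2\,\Phi_0(\cdot,\om+\zeta_j)y_j$. Here $y_j$ are the columns of $Y_n$ and
$\zeta_j$ are the diagonal entries of $Z_n$, in the notation of
Lemma~\ref{Cluster}. By part (i) of that lemma, these functions differ by
$O(|G_\om-\Pi_\om|+|H_\om|)$ from the columns of $\sqrt2\,\Phi_0(\cdot,\om)Y_n^0$.
The latter form an orthonormal basis of the unperturbed eigenspace, and the errors
are square summable because $\hX\subset\ell^2$. By (A), the finitely many remaining
functions are equal in number to the remaining unperturbed eigenfunctions. So $\cE$
differs from a unitary operator by a Hilbert-Schmidt operator. Its range is dense
by (C). Hence it is invertible, by the Fredholm alternative.

Apply \eqref{Pars} to $\xi(z)=\int_0^1g(t)\Phi_0(t,z)dt$. This corresponds to
$f(u)=g(1-2u)$, where $g$ is extended by $g(-t)=g(t)J$. The atom at zero does not
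contribute, since $\xi(0)T=0$. Using \eqref{sym}, we obtain $\cE\cE^*=I+F$, where
$F$ is the integral operator with the kernel
\[
F(x,t)=\tfrac12\big[A(\tfrac{x-t}2)+A(\tfrac{x+t}2)J\big].
\]
Add \eqref{Krein} at $v=\frac{x-t}2$ to \eqref{Krein} at $v=\frac{x+t}2$ multiplied
on the right by $J$. Substitute $y=x-2u$ and use $F(-y,t)=JF(y,t)$. The result is
the Gel'fand-Levitan equation
\[
K(x,t)+F(x,t)+\int_0^xK(x,y)F(y,t)\,dy=0,\qquad 0<t<x .
\]
Thus the kernel of $(I+K)(I+F)-I$ vanishes for $t<x$. The same is then true of the
kernel of $(I+K)(I+F)(I+K^*)-I$. This operator is self-adjoint, so it is zero.
Hence the invertible operator $(I+K)\cE$ is unitary.
\end{proof}

So the columns of the matrices $\vp(\cdot,\la_\al)h_\al$ form an orthonormal basis.
Let $\psi,\wt\psi$ be two of them, with spectral parameters $\la,\wt\la$. They
satisfy the boundary conditions at $0$, so
\[
\big[\psi^*\wt\psi^{[1]}-(\psi^{[1]})^*\wt\psi\big](1)
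=(\la-\wt\la)\int_0^1\psi^*\wt\psi\,dx=0 .
\]
The vectors $(\psi(1),\psi^{[1]}(1))$ therefore span an isotropic subspace of
$\C^{2N}$, which is contained in a Lagrangian one. Every Lagrangian subspace has the
form
\[
\{(y,u):\ T'y=0,\ T'^\perp u+by=0\},
\]
where $T'$ is an orthogonal projector and $b=b^*=T'^\perp bT'^\perp$; see
\cite{Ku}. Our basis consists of eigenfunctions of the operator \eqref{L} with $T'$
in place of $T_+$. Hence this operator has the given spectral data.

By the direct part of the theorem, the data satisfy (A) and (B) for $T'$ as well as
for $T_+$. These conditions determine $\Lambda$ and all $\Pi_\om$, and hence
$\cU=J_+J$. So $T'=T_+$. Normalizing $\sigma$ completes the proof of
Theorem~\ref{Main}. \qed

\subsection{Regular potentials}\label{SCor}

\begin{proof}[Proof of Corollary \ref{Reg}]
The triple $(V,a,b)$ corresponds to $\sigma=a+\int_0^xV\in W_p^{s+1}$, with $b$
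replaced by $b+T_+^\perp\sigma(1)T_+^\perp$ in \eqref{L}. Up to adding a constant
$TCT$, we obtain in this way exactly those $\sigma\in W_p^{s+1}$ for which
$\sigma(0)$ commutes with $J$. So it is enough to prove that, for
$\sigma\in W_1^1$,
\begin{equation}\label{jump}
\lim_{n\to\infty}2\pi in\Big(\sum_{\theta\in\Theta}G_{\pi n+\theta}-I\Big)
=J\sigma(0)-\sigma(0)J .
\end{equation}
Neither side changes under a shift (see the proof of Lemma~\ref{Shift}) or when
$TCT$ is added to $\sigma$. By uniqueness we may thus assume that $\sigma$ is the
function constructed in Sect.~\ref{SEnd}, with $X=W_1^1$.

By \eqref{Q} and \eqref{sym}, $A(+0)=-\sigma(0)J$ and $A(-0)=-J\sigma(0)$. By
\eqref{Aseries}, the jump of $A$ at zero is the sum of the jumps of the functions
$f_{\theta,0}$. Integration by parts shows that the jump of $f_{\theta,0}$ equals
$\lim2\pi in(G_{\pi n+\theta}-\Pi_\theta)$. This proves \eqref{jump}.
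\end{proof}

\begin{proof}[Proof of Corollary \ref{Dir}]
Let $X=W_p^{s+1}$ and assume (A). Here $\beta(z)=B_\al/2z^2$. In the cluster
$\om=\pi n$ put $\zeta=z-\om$, $\eta=1/\om$ and
\[
\zeta'=\zeta(1+\tfrac12\zeta\eta)=\frac{\la_\al-\om^2}{2\om},\qquad
\beta'=(1+\zeta\eta)^2\beta(z)=\frac{B_\al}{2\om^2}.
\]
This change of variables and its inverse are analytic near the origin. Applying
Lemma~\ref{Cluster}(iii) in both directions, we see that (B) is equivalent to
\[
(\cB_{|n|}-I)_{n}\in\hX,\qquad(\cC_{|n|}/2\pi n)_{n}\in\hX .
\]
A sequence $u$ lies in $\hX$ iff $2\pi in\,u_n=\int_0^1f(t)(e^{-2\pi int}-1)dt$ for
some $f\in W_p^s$. If $u$ is even, only the sine part of this integral is present;
if $u$ is odd, only the remaining part. These two parts depend, respectively, only
on the odd and only on the even component of $f$ about $t=\frac12$. Combining the
two components and taking self-adjoint parts, we see that (B) is equivalent to
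\eqref{U}. Now Corollary~\ref{Reg} gives the bijection.

By Lemma~\ref{Cluster}(i), the eigenvalues of the $n$-th cluster are
$\pi^2n^2+O(1)$. On a large fixed circle $|\mu|=\mathrm{const}$ the Weyl-Titchmarsh
function has the standard asymptotics
\[
M(\pi^2n^2+\mu)=2\pi^2n^2\Big[\big(\textstyle\int_0^1V-\mu\big)^{-1}+o(1)\Big]
\]
(see \cite[Sect.~2]{CK}; only $V\in L^1$ is needed). Integrating $\mu M$ over this
circle gives $\cC_n\to\int_0^1V$. Hence $\int_0^1U=\int_0^1V$.

Finally, let $U=U^*\in W_p^s$ be given, and define $\cB_n$, $\cC_n$ by \eqref{U}.
For $n\ge n_0$ take the spectral decomposition
$\cB_n^{-1/2}\cC_n\cB_n^{-1/2}=\sum_j\mu_jP_j$, and let the $n$-th cluster consist
of the pairs
\[
\big(\pi^2n^2+\mu_j,\ 2\pi^2n^2\,\cB_n^{1/2}P_j\cB_n^{1/2}\big).
\]
For $n<n_0$ keep the unperturbed data. Then (A) and \eqref{U} hold. If $n_0$ is
large, the estimate in the proof of Lemma~\ref{Riesz} shows that $\cE$ is at
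distance less than $1$ from a unitary operator. So (C) holds as well.
\end{proof}

\appendix
\section{Fourier coefficients and cluster moments}\label{App}

\begin{lemma}\label{Alg}
{\rm(i)} Let $(X_0,X_1)$ be a step, $f\in X_0$ and $g\in X_1$. Then the functions
\[
\int_0^vf(u)g(v-u)\,du\qquad\text{and}\qquad\int_v^1f(u)g(u-v)\,du
\]
belong to $X_1$, with norms at most $C\|f\|_{X_0}\|g\|_{X_1}$.

\noindent{\rm(ii)} The space $\hX$ is an algebra under the termwise product, and
this product is continuous. For $u_1,\dots,u_{m+3}\in\hX$ and $v\in\ell^\infty$,
\[
\|u_1\cdots u_{m+3}\,v\|_{\hX}\le
C\|v\|_\infty\|u_1\|_{\hX}\cdots\|u_{m+3}\|_{\hX}.
\]
{\rm(iii)} If a matrix sequence $u\in\hX$ satisfies $\sup_n|u_n|\le\varepsilon$,
then $\|u^l\|_{\hX}\le C\varepsilon^l$ for all $l\ge1$. The constant depends only
on $\varepsilon$ and a bound for $\|u\|_{\hX}$.
\end{lemma}

\begin{proof}
(i) A reflection reduces the second integral to the first one, which we denote by
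$f*g$. For $X_1=L^p$ use Young's inequality. If $f\in W_p^j$, then the identity
$(f*g)'=fg(0)+f*g'$ shows by induction that $g\mapsto f*g$ is bounded in $W_p^i$
for all $i\le j+1$. Now interpolate.

(ii) The product of two sequences corresponds to the periodic convolution
\[
\int_0^vf(u)g(v-u)\,du+\int_v^1f(u)g(1-(u-v))\,du .
\]
By (i) it maps $W_p^m\times X$ to $X$, and $X\subset W_p^m$. So $\hX$ is an
algebra. Next, $\hX\subset\ell^2$, and for $m\ge1$ the elements of $\hX$ are
$O(1/n)$. In both cases $\sum_n(1+|n|)^m|(u_1\cdots u_{m+2}v)_n|<\infty$, with the
corresponding bound. So $u_1\cdots u_{m+2}v$ is the sequence of Fourier
coefficients of a $C^m$ function. It remains to convolve this function with the one
that represents $u_{m+3}$.

(iii) For $l\ge m+3$, apply (ii) to the entries of $u^{m+3}\cdot u^{l-m-3}$. For
smaller $l$ use the continuity of the product.
\end{proof}

Note that $(\frac1{\pi n+\theta})_n\in\hX$ for every $\theta\in[0,\pi)$. Up to a
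factor, these are the Fourier coefficients of $e^{-2i\theta t}$ if $\theta\ne0$,
and of $t$ if $\theta=0$.

Under condition (A), the ranks of the matrices $\beta(z)$ in a remote cluster
$\om=\pi n+\theta$ add up to $d=\rank\Pi_\theta$. Write each $\beta(z)$ as a sum of
$\rank\beta(z)$ matrices $yy^*$. Let $Y_n$ be the $N\times d$ matrix with the
columns $y$, and let $Z_n$ be the diagonal matrix of the corresponding numbers
$z-\om$. Then $\sum f(z-\om)\beta(z)=Y_nf(Z_n)Y_n^*$ for every function $f$.

\begin{lemma}\label{Cluster}
Let $\Pi$ be an orthogonal projector of rank $d$, let $Y_n$ be $N\times d$
matrices, and let $Z_n$ be real diagonal $d\times d$ matrices. Put $G_n=Y_nY_n^*$
and $H_n=Y_nZ_nY_n^*$. Suppose that $(G_n-\Pi)_n$ and $(H_n)_n$ belong to $\hX$.

\noindent{\rm(i)} For large $|n|$ there are isometries $Y_n^0$ of $\C^d$ onto
$\Ran\Pi$ such that $|Y_n-Y_n^0|=O(|G_n-\Pi|)$. Moreover, $|Z_n|=O(|H_n|)$.

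\noindent{\rm(ii)} For every $\varepsilon>0$ there are $n_0$ and $C$ such that the
sequences $(Y_nZ_n^lY_n^*)_n$, $l\ge1$, with the terms $|n|<n_0$ replaced by zero,
have norms at most $C\varepsilon^l$ in $\hX$.

\noindent{\rm(iii)} If $f(\zeta,\eta)$ is analytic near $(0,0)$, then
$\big(Y_nf(Z_n,\tfrac1{\pi n+\theta})Y_n^*-f(0,0)\Pi\big)_n\in\hX$.
\end{lemma}

\begin{proof}
Let $|n|$ be large and put
\[
G_n^\dagger=\Pi\,\big(I+\Pi(G_n-\Pi)\Pi\big)^{-1}.
\]
This is the inverse of $\Pi G_n\Pi$ on $\Ran\Pi$, extended by zero. By
Lemma~\ref{Alg}(iii) and the Neumann series, $(G_n^\dagger-\Pi)_n\in\hX$. The map
$\Pi Y_n:\C^d\to\Ran\Pi$ is onto, and both spaces have dimension $d$. So it is
invertible, and
\[
Y_n^*G_n^\dagger Y_n=I_d .
\]
Hence $Y_n^0=(G_n^\dagger)^{1/2}Y_n$ is an isometry, and
\[
Y_n=G_n(G_n^\dagger)^{1/2}Y_n^0,\qquad
Z_n=Y_n^*G_n^\dagger H_nG_n^\dagger Y_n,\qquad
Y_nZ_n^lY_n^*=H_n(G_n^\dagger H_n)^{l-1}.
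\]
The first two identities give (i). The third gives (ii), by Lemma~\ref{Alg}(iii)
applied to the sequence $G_n^\dagger H_n$, which lies in $\hX$ and tends to zero.
For (iii), expand $f$ in a power series. Then use (ii), and Lemma~\ref{Alg}(iii) for
the powers of $\frac1{\pi n+\theta}$, with a sufficiently small $\varepsilon$.
\end{proof}

\begin{thebibliography}{Bon21b}

\bibitem[BS88]{BS} Bennett, C.; Sharpley, R. Interpolation of operators. Academic
Press, Boston, 1988.

\bibitem[Bon19]{B19} Bondarenko, N. P. An inverse problem for the non-self-adjoint
matrix Sturm-Liouville operator. Tamkang J. Math. 50 (2019); arXiv:1407.3581.

\bibitem[Bon20]{B20} Bondarenko, N. P. Spectral data characterization for the
Sturm-Liouville operator on the star-shaped graph. Anal. Math. Phys. 10 (2020);
arXiv:2009.02522.

\bibitem[Bon21a]{B21a} Bondarenko, N. P. Direct and inverse problems for the matrix
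Sturm-Liouville operator with general self-adjoint boundary conditions. Math. Notes
109 (2021); arXiv:2006.06533.

\bibitem[Bon21b]{B21b} Bondarenko, N. P. Inverse problem solution and spectral data
characterization for the matrix Sturm-Liouville operator with singular potential.
Anal. Math. Phys. 11 (2021); arXiv:2007.07299.

\bibitem[Bon25]{B25} Bondarenko, N. P. Uniform stability for the matrix inverse
Sturm-Liouville problems. arXiv:2506.15300.

\bibitem[Ch09]{Ch} Chelkak, D. An application of the fixed point theorem to the
inverse Sturm-Liouville problem. arXiv:0910.5086.

\bibitem[CK09]{CK} Chelkak, D.; Korotyaev, E. Weyl-Titchmarsh functions of
vector-valued Sturm-Liouville operators on the unit interval. J. Funct. Anal. 257
(2009); arXiv:0808.2547.

\bibitem[CM13]{CM} Chelkak, D.; Matveenko, S. Inverse vector-valued Sturm-Liouville
problem. I. Uniqueness theorem. arXiv:1312.3621.

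\bibitem[GL51]{GL} Gel'fand, I. M.; Levitan, B. M. On the determination of a
differential equation from its spectral function. Izv. Akad. Nauk SSSR Ser. Mat. 15
(1951), 309--360.

\bibitem[HM04]{HM2} Hryniv, R. O.; Mykytyuk, Ya. V. Asymptotics of zeros for some
entire functions. arXiv:math/0410420.

\bibitem[HM06]{HM1} Hryniv, R. O.; Mykytyuk, Ya. V. Inverse spectral problems for
Sturm-Liouville operators with singular potentials, IV. Potentials in the Sobolev
space scale. Proc. Edinb. Math. Soc. 49 (2006); arXiv:math/0406238.

\bibitem[Kr55]{Kr} Krein, M. G. Continuous analogues of propositions on polynomials
orthogonal on the unit circle. Dokl. Akad. Nauk SSSR 105 (1955), 637--640.

\bibitem[Ku04]{Ku} Kuchment, P. Quantum graphs. I. Some basic structures. Waves
Random Media 14 (2004), S107--S128.

\bibitem[MO75]{MO} Marchenko, V. A.; Ostrovskii, I. V. A characterization of the
spectrum of the Hill operator. Mat. Sb. 97(139) (1975), 540--606.

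\bibitem[MT10]{MT} Mykytyuk, Ya. V.; Trush, N. S. Inverse spectral problems for
Sturm-Liouville operators with matrix-valued potentials. Inverse Problems 26
(2010); arXiv:0907.5217.

\bibitem[PT87]{PT} P\"oschel, J.; Trubowitz, E. Inverse spectral theory. Academic
Press, Boston, 1987.

\bibitem[Pu12]{Pu} Puyda, D. V. Inverse spectral problems for Dirac operators with
summable matrix-valued potentials. Integral Equations Operator Theory 74 (2012);
arXiv:1205.2250.

\bibitem[SS10]{SS} Savchuk, A. M.; Shkalikov, A. A. Inverse problems for
Sturm-Liouville operators with potentials in Sobolev spaces: uniform stability.
Funct. Anal. Appl. 44 (2010), 270--285.

\end{thebibliography}
\end{document}
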